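\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\size}{size}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}

\title{Centered Colorings of Intersection Graphs:\\
Polynomial Bounds of Dimension-Free Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring is $p$-centered if every connected subgraph receives more than $p$ colors or has a color that appears on it exactly once. Like weak coloring numbers, these colorings measure the sparsity of a graph class. Dvo\v{r}\'ak, Pek\'arek, Ueckerdt and Yuditsky proved that thin intersection graphs of balls and similar objects in $\RR^d$ have polynomial weak coloring numbers. For centered colorings, this gives only an exponential bound.

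We prove that polynomially many colors suffice for these graphs, and more generally for all low-density graphs. For balls, the degree of the polynomial does not depend on the dimension: if no point is interior to more than $t$ balls, then $O_{d,t}(p^{10t+3})$ colors are enough. The degree is optimal up to an absolute constant factor for all $d\ge2$. In contrast, the degree for weak coloring numbers is at least $d-1$. For touching hypercubes the optimal degree is $\Theta(2^d)$, and touching comparable boxes in $\RR^3$ need exponentially many colors.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph and $p$ a positive integer. A set $F\subseteq V(G)$ is \emph{connected} if it is non-empty and induces a connected subgraph. A coloring of $V(G)$ is \emph{$p$-centered} if every connected set with at most $p$ colors contains a vertex whose color appears nowhere else in that set. Let $\chi_p(G)$ be the least number of colors in such a coloring. These numbers interpolate between the chromatic number and the treedepth:
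\[
\chi(G)=\chi_1(G)\le\chi_2(G)\le\cdots\le\chi_\infty(G)=\mathrm{td}(G).
\]

Centered colorings are due to Ne\v{s}et\v{r}il and Ossona de Mendez, who showed that a class has bounded expansion exactly when each $\chi_p$ is bounded on it; see~\cite{NO}. Any $p$ color classes of a $p$-centered coloring induce a subgraph of treedepth at most $p$. Algorithms use this by trying all sets of $p$ colors. There are $2^{O(p\log p)}$ such sets when $\chi_p$ is polynomial in $p$, which is why polynomial bounds are of particular interest~\cite{PS}.

Bounded expansion is also characterized by the weak coloring numbers. Here $\wcol_k(G)$ is the least $w$ such that, in some ordering of $V(G)$, the paths of length at most $k$ starting at any given vertex have at most $w$ different minimum vertices. Zhu~\cite{Zhu} proved that
\begin{equation}\label{eq-zhu}
\chi_p(G)\le\wcol_{2^{p-1}}(G).
\end{equation}
Because the radius in (\ref{eq-zhu}) is exponential, polynomial bounds on $\chi_p$ have required separate arguments.

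Pilipczuk and Siebertz~\cite{PS} obtained such bounds for proper minor-closed classes, and Hodor, La, Micek and Rambaud~\cite{HLMR} proved the bound $O(p^{h-1})$ for $K_h$-minor-free graphs. D\k{e}bski, Felsner, Micek and Schr\"oder~\cite{DFMS} proved the bound $O(p)$ for bounded degree and a polynomial bound for graphs excluding a topological minor. For planar graphs they gave the bounds $\Omega(p^2\log p)$ and $O(p^3\log p)$. Classes with product structure also have polynomial bounds~\cite{DMW}, while strongly sublinear separators are not sufficient~\cite{DJPPP}.

\section{Our results}

An \emph{object} is a compact path-connected subset of $\RR^d$ with more than one point. The \emph{intersection graph} of a finite family $S$ of objects has an edge for every two members of $S$ that meet. The family is \emph{$t$-thin} if no point is interior to more than $t$ of its members, and intersection graphs of $1$-thin families are \emph{touching graphs}. A convex object is \emph{$b$-ball-like} if its volume is at least $1/b$ times that of a ball of the same Euclidean diameter. Axis-aligned boxes are \emph{comparable} if, of any two, one fits into a translate of the other.

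Building on~\cite{DMN}, Dvo\v{r}\'ak, Pek\'arek, Ueckerdt and Yuditsky~\cite{DPUY} showed that $t$-thin families of $b$-ball-like objects have polynomial weak coloring numbers. For balls, their bound and (\ref{eq-zhu}) give $\chi_p\le2^{O((t+d)p)}$ for large $p$. To our knowledge, no subexponential bound was known even for touching balls in $\RR^3$. These graphs contain subdivisions of all graphs and have no product structure (see~\cite{MSSU}), so the results above do not apply.

\begin{theorem}\label{thm-main}
Let $G$ be the intersection graph of a $t$-thin finite family $S$ in $\RR^d$.
\begin{itemize}
\item[(a)] If $S$ consists of balls, then $\chi_p(G)=O_{d,t}(p^{10t+3})$.
\item[(b)] If $S$ consists of axis-aligned hypercubes, then $\chi_p(G)=O_{d,t}(p^{5\cdot2^dt+3})$.
\item[(c)] If $S$ consists of $b$-ball-like objects, then $\chi_p(G)=O_{b,d,t}(p^{5\cdot2^dbt+3})$.
\end{itemize}
\end{theorem}

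Thus sphere packings have $p$-centered colorings with $O_d(p^{13})$ colors in every dimension. No such statement holds for weak or strong coloring numbers. Micek and Ueckerdt~\cite{MU} proved that both can be $\Omega_d(k^{d-1})$ already for touching unit balls.

The proof uses only one property of the family. Call $S$ \emph{$(e,a)$-sparse} if, for every $s>0$, each axis-aligned cube of side $s$ meets at most $e$ members of $S$ whose diameter in the maximum norm is at least $as$. For example, families of density $\rho$ in the sense of Har-Peled and Quanrud~\cite{HQ} are $(\rho,2\sqrt d)$-sparse.

\begin{theorem}\label{thm-gen}
For all positive integers $d,e$ and every $a\ge1$, there is a constant $C$ such that the intersection graph $G$ of any $(e,a)$-sparse finite family of objects in $\RR^d$ satisfies $\chi_p(G)\le Cp^{5e+3}$ for every $p\ge1$.
\end{theorem}

We complement these results by lower bounds, of which the last two use constructions from~\cite{DPUY}.

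\begin{theorem}\label{thm-lb}
Let $k$ be a positive integer.
\begin{itemize}
\item[(i)] For $d\ge2$ and $t\ge1$, some intersection graph $G$ of a $t$-thin family of balls in $\RR^d$ has $\chi_{2k}(G)\ge\binom{k+t-1}{k}$.
\item[(ii)] For $d\ge3$, some touching graph $G$ of axis-aligned hypercubes in $\RR^d$ has $\chi_{2k}(G)\ge\binom{k+2^{d-2}-1}{k}$.
\item[(iii)] Some touching graph $G$ of comparable boxes in $\RR^3$ has $\chi_{2k}(G)\ge2^{k+1}-1$.
\end{itemize}
\end{theorem}

Together, the upper and lower bounds have the following consequences.
\begin{itemize}
\item[(i)] For $t$-thin balls the optimal degree is $\Theta(t)$, uniformly in $d\ge2$. For $t=1$, it is at least $2$ because planar graphs are touching graphs of discs~\cite{Koebe}.
\item[(ii)] For touching hypercubes the optimal degree is $\Theta(2^d)$. The difference between balls and hypercubes found in~\cite{DPUY} is therefore even larger for centered colorings.
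\item[(iii)] Theorem~\ref{thm-main} does not extend to comparable boxes, although they have polynomial strong coloring numbers~\cite{DMN}.
\end{itemize}

\section{Upper bounds}

Theorem~\ref{thm-main} follows from Theorem~\ref{thm-gen} and the next lemma, whose volume arguments are those of~\cite{DPUY}.

\begin{lemma}
A $t$-thin family in $\RR^d$ is $(e,a)$-sparse with $e=2t$ for balls, $e=2^dt$ for axis-aligned hypercubes, and $e=\lfloor2^dbt\rfloor$ for $b$-ball-like objects. Here $a$ depends only on $d$, $t$ and $b$.
\end{lemma}
\begin{proof}
Let $Q$ be a cube with side $s$ and center $y$. Let $B$ be the Euclidean ball of radius $\sqrt a\,s$ about $y$. As $a\to\infty$, every ball of diameter at least $as$ that meets $Q$ covers at least a $\frac12-o(1)$ fraction of $B$. Once this fraction exceeds $t/(2t+1)$, there are at most $2t$ such balls.

A hypercube of side at least $3s$ that meets $Q$ has in its interior a corner of the cube with side $2s$ and center $y$. There are $2^d$ corners.

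A $b$-ball-like object of diameter at least $as$ that meets $Q$ contains a homothetic copy of itself that meets $Q$ and has Euclidean diameter $as$. All these copies lie within Euclidean distance $(a+\sqrt d)s$ of $y$. By volume, there are at most $2^dbt(1+\sqrt d/a)^d$ of them, which is less than $\lfloor2^dbt\rfloor+1$ for large $a$.
\end{proof}

The rest of this section proves Theorem~\ref{thm-gen}. We sort the objects into levels by size, and separate the relevant levels using $O(p^{e+1})$ colors. Recording the position of an object within its level would cost about $p^d$ further colors, so we record only a short random fingerprint of it. Fingerprints distinguish most objects in a set that comes in dense bunches.

The difficulty is that a large object can touch small objects with any desired fingerprints. Small objects must therefore also record fingerprints of some large objects near them. Which ones, and at what length, depends on the connected set under consideration. We call such a choice a \emph{plan}. An object can afford only $O(e)$ non-trivial plans. We distribute the plans over $\RR^d$ so that a long curve passing close to a large object encounters every plan it may need.

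\paragraph{Parameters.}
Fix an $(e,a)$-sparse family $S$ with intersection graph $G$. From now on, distances and diameters are taken in the maximum norm, and $B(y,r)$ is the closed ball in this norm. Define the constants
\begin{gather*}
c=20(d+1),\qquad D_1=c+4,\qquad L=300de(D_1+1),\\
D_2=L+c+4,\qquad n=10d(D_2+1),\qquad K=35n.
\end{gather*}
Since $\chi_p$ is non-decreasing in $p$, it suffices to prove $\chi_p(G)\le p^{5e+3}$ when $p$ is sufficiently large in terms of $d$, $e$ and $a$. We assume this throughout, and implicit constants may depend on $d,e,a$. Let
\[
R=\lceil p^{1/n}\rceil,\qquad\Lambda=\lceil(\log_2R)^2\rceil.
\]
The \emph{level} of $v\in S$ is the integer $\ell(v)$ with $R^{\ell(v)}\le\diam v<R^{\ell(v)+1}$. Fix a point $\hat v\in v$, the \emph{anchor} of $v$. The \emph{$D$-block} of $v$ is the half-open cell of the grid $R^{\ell(v)+D}\ZZ^d$ that contains $\hat v$.

\paragraph{Fingerprints.}
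The following lemma is a standard random hashing argument.

\begin{lemma}\label{lem-fp}
For $D\in\{D_1,D_2\}$ and every positive integer $m$, there is a map $\psi_{D,m}$ from $S$ to a set of size $mR^{2d(D+1)}$ with the following properties.
\begin{itemize}
\item[(a)] Distinct objects of level $\ell$ with anchors at distance at most $R^{\ell+D}$ receive different values.
\item[(b)] Let $X$ be a set of objects of level $\ell$ that occupy $q\le m$ different $D$-blocks and whose anchors are pairwise at distance at most $R^{\ell+2K}$. Then at most $\Lambda q$ members of $X$ share their value with another member of $X$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A=R^{d(D+1)}$. A cube of side $2R^{\ell+D}$ meets at most $e\lceil2aR^D\rceil^d\le A$ objects of level $\ell$. Hence we can greedily choose labels $z(v)\in[A]$ that satisfy (a).

Let $\Omega=(\ZZ/R^{2K}\ZZ)^d$, and let $\omega(v)\in\Omega$ be the grid coordinates of the $D$-block of $v$, reduced modulo $R^{2K}$. Choose $h\colon\Omega\times[A]\to[mA]$ uniformly at random and put $\psi_{D,m}(v)=(z(v),h(\omega(v),z(v)))$.

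Fix $\Omega'\subseteq\Omega$ of size $q$, where $1\le q\le m$, and reveal $h$ on $\Omega'\times[A]$ one pair at a time. A pair is a \emph{repeat} if it receives the value of an earlier pair with the same second coordinate. Given the past, this has probability at most $1/A$. The probability of at least $r=\lceil\Lambda q/2\rceil$ repeats is thus at most
\[
\binom{qA}{r}A^{-r}\le(3q/r)^r\le2^{-\Lambda q/2}.
\]
Since $\sum_{q\ge1}(|\Omega|2^{-\Lambda/2})^q<1$, we can fix $h$ so that this happens for no $\Omega'$. In (b), the map $v\mapsto(\omega(v),z(v))$ is injective on $X$. The number of members that share a value is therefore at most twice the number of repeats.
\end{proof}

Let $\psi=\psi_{D_2,p}$. Given $F\subseteq S$, call $v\in F$ \emph{heavy} if at least $2\Lambda$ members of $F$ have the same level and the same $D_2$-block as $v$.

\begin{lemma}\label{lem-heavy}
Suppose that $\psi$ takes at most $p$ values on $F$.
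\begin{itemize}
\item[(a)] Any set of heavy objects of level $\ell$ whose anchors are pairwise at distance at most $R^{\ell+2K-1}$ has at most $2p$ members.
\item[(b)] If $P$ is a path in $G[F]$ with maximum level $J$, then $\diam\bigcup P\le R^{J+n+2}$.
\item[(c)] If moreover $\diam\bigcup P\ge R^i$ for some $i\ge J+2$, then $P$ contains a heavy object of level at least $i-3n-4$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that the set in (a) occupies $q$ blocks. Choose $\min(q,p)$ of them, and let $X$ consist of all objects of $F$ of level $\ell$ in the chosen blocks. Then $|X|\ge2\Lambda\min(q,p)$, so by Lemma~\ref{lem-fp}(b) there are at least $|X|/2$ values on $X$. Hence $|X|\le2p$. This forces $q<p$, so $X$ contains the given set.

Let $N_j$ be the number of objects of level $j$ on $P$. Choose $j$ to maximize $N_jR^{j/2}$, and put $N=N_j$. Then $N_{j+k}\le NR^{-k/2}$ for all $k\in\ZZ$. For $k\ge1$, at most $2NR^{-k/2}$ objects of $P$ have level at least $j+k$, and the diameters of the others sum to at most
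\begin{equation}\label{eq-sum}
2NR^{j+(k+1)/2}.
\end{equation}
Delete the former objects. Cut what remains into subpaths, ending a subpath as soon as its diameters sum to at least $R^{j+k}$. This gives at most $1+4NR^{(1-k)/2}$ subpaths, each with a union of diameter at most $2R^{j+k}$.

Suppose that $N\ge\sqrt R$. Taking $k=2$, we see that the objects of level $j$ on $P$ occupy at most $2^d\cdot5N/\sqrt R$ blocks. So at least $N/2$ of them are heavy. Taking $k=2n+3$ and applying (a) to each subpath gives
\[
N/2\le2p(1+4NR^{-n-1})\le2p+8N/R.
\]
Thus $N\le8p$, which is also true if $N<\sqrt R$.

Now (\ref{eq-sum}) with $k=J+1-j$ gives $\diam\bigcup P\le2NR^{J+1}\le R^{J+n+2}$, proving (b). In case (c), it also gives $N\ge R/2\ge\sqrt R$, so $P$ has a heavy object of level $j$. Finally, $R^{(J-j)/2}\le N\le R^{n+1}$, and hence $j\ge J-2n-2\ge i-3n-4$.
\end{proof}

\paragraph{Separating the levels.}
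We use the following counting lemma, stated here with the order reversed.

\begin{lemma}[{\cite[Lemma 6]{DPUY}}]\label{lem-pw}
Let $H$ be a graph on a finite set of integers. Suppose that for each vertex $x$, at most $w$ vertices $y>x$ have a neighbor $y'\le x$. Then from any vertex, at most $\binom{p+w}{w}$ vertices can be reached by increasing paths of length at most $p$.
\end{lemma}

The \emph{scale} of a connected set $F$ is the integer $j_0$ with $R^{j_0}\le\diam\bigcup F<R^{j_0+1}$. No object of $F$ has level above $j_0$.

\begin{lemma}\label{lem-sigma}
There is a coloring $\sigma$ of $S$ with $O(p^{e+1})$ colors and the following property. Let $F$ be a connected set of scale $j_0$ on which each of $\sigma$ and $\psi$ takes at most $p$ values. If $u,v\in F$, $\sigma(u)=\sigma(v)$ and $\ell(u)\ge j_0-K$, then $\ell(u)=\ell(v)$.
\end{lemma}
\begin{proof}
The \emph{band} of a level $\ell$, or of an object of that level, is $\beta(\ell)=\lfloor\ell/(3K)\rfloor$. The \emph{node} of an object $v$ of level $\ell$ is the pair $(\ell,Q)$, where $Q$ is the cell of the grid $R^{\ell+2K}\ZZ^d$ containing $\hat v$.

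Fix a node $(\ell,Q)$. For $\beta(\ell)\le\beta<\beta'$, allow a jump from $\beta$ to $\beta'$ if some object of band $\beta'$ is within distance $R^{3K\beta+5K}$ of $Q$. Consider the jumps from bands at most $\beta$ to bands above $\beta$. Each ends either in $\beta+1$, or in the band of an object of diameter at least $R^{3K\beta+6K}$ that meets a fixed cube of side $3R^{3K\beta+5K}$. So they have at most $e+1$ different ends. By Lemma~\ref{lem-pw}, only $O(p^{e+1})$ bands are \emph{reachable} from $\beta(\ell)$ by at most $p$ jumps.

Let $(\ell,Q)$ point to each node $(\ell',Q')$ such that $\ell'>\ell$, $\dist(Q,Q')\le R^{\ell'+2K}$, and $\beta(\ell')$ or $\beta(\ell')+1$ is reachable. Each node points to $O(p^{e+1})$ nodes. Color the nodes greedily in order of decreasing level, so that each differs from those it points to. Let $\sigma(v)$ be the color of the node of $v$.

Suppose that $u,v$ violate the claim. By symmetry we may assume $\ell(v)<\ell(u)$. Take a path in $G[F]$ from $v$ to an object whose level $J$ is maximum in $F$. Let $v=v_0,v_1,\dots,v_r$ be the objects on this path whose band exceeds all earlier bands.

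For $s<s'$, apply Lemma~\ref{lem-heavy}(b) to the subpath from $v_s$ to the predecessor of $v_{s'}$. It shows that the node of $v_s$ allows the jump from the band of $v_{s'-1}$ to that of $v_{s'}$. Applied to the subpath from $v_s$ to $v_{s'}$, it gives $\dist(\hat v_s,\hat v_{s'})\le R^{\ell(v_{s'})+n+2}$. Hence $\sigma(v_s)\ne\sigma(v_{s'})$ whenever $0<s'-s\le p$, and so $r<p$.

Thus $\beta(J)$ is reachable for the node of $v$. Since $J-K\le\ell(u)\le J$ and $\dist(\hat u,\hat v)<R^{j_0+1}\le R^{\ell(u)+2K}$, this node points to the node of $u$, a contradiction.
\end{proof}

\paragraph{Owners.}
For an object $x$ of level $j$ and a point $y\in\RR^d$, let
\[
\varphi_x(y)=\max\bigl(0,\;R^{1/8}-R^{1/4-j}\dist(y,x)\bigr).
\]
This is positive only if $\dist(y,x)<R^{j-1/8}$. By sparsity, at any point it is positive for at most $e$ objects of level $j$. Let $\Phi_{j,1}(y)\ge\Phi_{j,2}(y)\ge\cdots$ be the values $\varphi_x(y)$ for the objects of level $j$, padded with zeros. Put
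\[
\gamma_{j,f}=\Phi_{j,f}-\Phi_{j,f+1}\quad(f\in[e]),\qquad\text{so that}\quad\sum_{f=1}^e\gamma_{j,f}=\Phi_{j,1}.
\]
Taking these differences is the barycentric subdivision trick of dimension theory; compare~\cite{LS}.

If $\gamma_{j,f}(y)>0$, then the set of the $f$ objects of level $j$ with the largest values at $y$ is well defined, and it stays the same in a neighborhood of $y$. Its first member, in a fixed ordering of $S$, is the \emph{$(j,f)$-owner} of $y$. Since $\Phi_{j,f}$ is $R^{1/4-j}$-Lipschitz, we have the following.

\begin{observation}\label{obs-gap}\leavevmode
\begin{itemize}
\item[(a)] Moving a point by at most $R^{j-1/2}$ changes $\Phi_{j,1}$ and $\gamma_{j,f}$ by at most $1$.
\item[(b)] An object together with all points of which it is the $(j,f)$-owner has diameter less than $2R^{j+1}$.
\item[(c)] The $(j,f)$-owner is constant along any curve on which $\gamma_{j,f}>0$. In particular, every curve of diameter at least $2R^{j+1}$ contains a zero of $\gamma_{j,f}$.
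\end{itemize}
\end{observation}

\paragraph{Plans and keys.}
A \emph{plan} has a level, an index, a size and an origin. For each integer $j_0$ there is a \emph{trivial} plan, with level and origin $j_0$, index $1$ and size $1$. Now let $\pi$ be a plan of level $j$ and origin $j_0$. Take integers $k<i\le j$, $0\le\tau\le\Lambda$ and $g\in[e]$, and a power of two $m\ge1$. Then $\pi'=(\pi;i,\tau,k,g,m)$ is a plan of level $k$, index $g$, origin $j_0$ and size
\[
\size(\pi')=\size(\pi)\cdot mR^{2d(D_1+1)},
\]
provided that $k\ge j_0-K$ and $\size(\pi')\le p^{1+1/(8e)}$.

A plan arises from at most $K$ such extensions, so there are $(\log p)^{O(1)}$ plans of each level. Number the plans of each level $1,2,\dots$, and let $\nu(\pi)$ be the number of $\pi$. Then
\begin{equation}\label{eq-nu}
3\Lambda\nu(\pi)<R^{1/8}/(2e).
\end{equation}

Let $\pi$ have level $j$ and index $f$, and let $i\le j$ and $\tau\ge0$ be integers. A point $y$ is \emph{$(\pi,i,\tau)$-admissible} if
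\begin{itemize}
\item[(A1)] $|\gamma_{j,f}(y)-3\Lambda\nu(\pi)|\le\tau$, or $\pi$ is trivial;
\item[(A2)] $\gamma_{k,f}(y)\le\tau$ whenever $i\le k<j$ and $k\equiv j\pmod2$; and
\item[(A3)] $\Phi_{k,1}(y)\le\frac12R^{1/8}+\tau$ whenever $i\le k<j-L$.
\end{itemize}
These conditions become weaker as $i$ or $\tau$ grows. The first two will make objects near $y$ use the plan $\pi$. The third keeps $y$ away from objects of the listed levels.

We define \emph{keys} recursively. For a trivial plan, every point has the empty key. Let $\pi'=(\pi;i,\tau,k,g,m)$. Suppose that $y$ has a $(k,g)$-owner $x$, and that $\hat x$ is $(\pi,i,\tau)$-admissible and has a $\pi$-key $\kappa$. Then the $\pi'$-key of $y$ is $(\kappa,\psi_{D_1,m}(x))$. Otherwise $y$ has no $\pi'$-key. The number of keys for a plan is at most its size.

\begin{observation}\label{obs-move}
Let $\pi$ have level $j$, and let $i\le i'\le j$ and $\tau<\Lambda$. If $y$ is $(\pi,i,\tau)$-admissible with $\pi$-key $\kappa$, then every point within distance $R^{i'-1/2}$ of $y$ is $(\pi,i',\tau+1)$-admissible with $\pi$-key $\kappa$.
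\end{observation}
\begin{proof}
Admissibility follows from Observation~\ref{obs-gap}(a). If $\pi$ is non-trivial with index $f$, then by (A1) we have $\gamma_{j,f}>0$ on the segment between the two points. So they have the same owner, and the owner determines the key.
\end{proof}

\paragraph{The coloring.}
An object $v$ of level $\ell$ \emph{carries} the trivial plans of levels $\ell,\dots,\ell+K$. It also carries at most $4e$ further plans, selected as follows. For each $f\in[e]$, each parity, and each $o\in\{L,L+5\}$, find the least $k\in[\ell+o,\ell+K]$ of that parity with $\gamma_{k,f}(\hat v)>\Lambda$. If $k$ exists and a plan $\pi$ of level $k$ and index $f$ satisfies $|\gamma_{k,f}(\hat v)-3\Lambda\nu(\pi)|\le\Lambda$, then $v$ carries $\pi$. There is at most one such $\pi$.

The \emph{color} of $v$ consists of $\sigma(v)$, $\psi(v)$, and the following data for each plan $\pi$ carried by $v$, where $j$ is the level of $\pi$:
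\begin{itemize}
\item the numbers $j-\ell$ and $\nu(\pi)$;
\item the $\pi$-key of $\hat v$, if there is one;
\item for each $i=\ell,\dots,j$, the least $\tau\le\Lambda$ such that $\hat v$ is $(\pi,i,\tau)$-admissible, if there is one.
\end{itemize}
There are $O(p^{e+1})$ values of $\sigma$, and at most $pR^{n/5}\le p^{5/4}$ values of $\psi$. Writing each key as an integer not exceeding the size of its plan, we have $O(p^{4e+1/2})$ choices of keys. The remaining data have $(\log p)^{O(1)}$ values. Hence at most $p^{5e+3}$ colors are used.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Let $F$ be a connected set with at most $p$ colors. We find an object whose color is unique in $F$. Let $j_0$ be the scale of $F$, and let $U=\bigcup F$, which is path-connected.

If some $v\in F$ has level at least $j_0-L$, then its color is unique by Lemma~\ref{lem-sigma} and Lemma~\ref{lem-fp}(a), since $\diam U<R^{\ell(v)+D_2}$. So assume that there is no such object.

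For $B\subseteq\RR^d$, let $\mu(B)$ be the number of heavy objects of $F$ that have level at least $j_0-K$ and anchor in $B$. By Lemma~\ref{lem-heavy}(a),
\[
\mu(\RR^d)\le M:=2p(K+1)<R^{n+1}.
\]
Consider triples $(\pi,y_0,w)$, where $\pi$ is a plan with origin $j_0$, $y_0\in U$, and $w\ge1$ is real. Write $j$ for the level of $\pi$ and put $B_0=B(y_0,R^{j+2})$. The triple is \emph{good} if
\begin{itemize}
\item[(G1)] $y_0$ is $(\pi,j,0)$-admissible and has a $\pi$-key $\kappa$, and all points of $U$ with $\pi$-key $\kappa$ lie in $B(y_0,2R^{j+1})$;
\item[(G2)] no object of $F$ of level at least $j-L$ meets $B_0$; and
\item[(G3)] $w\max(1,\mu(B_0))\le M$, \ $\size(\pi)\le w^{1+1/(10e)}$, \ and \ $R^{j_0-j}\le w^{20}$.
\end{itemize}
The trivial plan, any point of $U$ and $w=1$ form a good triple. By (G3), every good triple has $j\ge j_0-20(n+1)$. Fix a good triple with $j$ minimum, and let $f$ be the index of $\pi$.

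Let $Y(i,\tau)$ be the set of $(\pi,i,\tau)$-admissible points of $U$ with $\pi$-key $\kappa$. Let $N(i,\tau)$ be the largest number of points of $Y(i,\tau)$ with pairwise distances at least $5R^{i+1}$. By (G1), we have $N(j,0)\ge1$ and $N(i,\tau)\le R^{d(j-i)}$. Among all $\tau\ge0$ and all $i\equiv j\pmod2$ with $j-10(n+2)\le i\le j$, choose a pair maximizing
\begin{equation}\label{eq-pot}
N(i,\tau)\,2^{-\tau}R^{(i-j)/10}.
\end{equation}
The maximum is at least $1$. Hence $\tau=O(\log R)$, so $\tau+2\le\Lambda$, and
\begin{equation}\label{eq-large}
N:=N(i,\tau)\ge R^{(j-i)/10}.
\end{equation}
Also $i\ge j_0-30n-40$, so both $i-3n-5$ and $i-2-L$ are at least $j_0-K$.

Let $W\subseteq Y(i,\tau)$ consist of $N$ points with pairwise distances at least $5R^{i+1}$. The balls $B_y=B(y,2R^{i+1})$ for $y\in W$ are pairwise disjoint and lie in $B_0$. Call $y\in W$
\begin{itemize}
\item \emph{obstructed} if $\Phi_{k,1}(y')>\frac12R^{1/8}$ for some $y'\in U\cap B(y,R^{i-1/2})$ and some $k\in\{i-2,i-1\}$ with $k<j-L$;
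\item \emph{crowded} if $B_y$ meets an object of $F$ of level at least $i-2-L$.
\end{itemize}

\medskip\noindent\textbf{Step 1.} \emph{Either $i=j-10(n+2)$, or at least $N/2$ points of $W$ are obstructed.}

Suppose not, and let $y\in W$ be unobstructed. Since $\diam U\ge R^i$, some curve in $U$ starting at $y$ reaches distance $R^{i-1/2}$ from $y$. For each integer $s\ge0$ with $7s+2\le\sqrt R$, it has a subcurve that lies in and crosses the shell
\[
7sR^{i-1}\le\dist(\cdot,y)\le(7s+2)R^{i-1}.
\]
By Observation~\ref{obs-gap}(c), this subcurve contains a zero of $\gamma_{i-2,f}$. The zero belongs to $Y(i,\tau+1)$ by Observation~\ref{obs-move}. As $y$ is unobstructed, it even belongs to $Y(i-2,\tau+1)$.

Over all $y$ and $s$, we obtain at least $N\sqrt R/16$ points with pairwise distances at least $5R^{i-1}$. So the pair $(i-2,\tau+1)$ gives a larger value in (\ref{eq-pot}), a contradiction. This proves Step 1.

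\medskip
In either case of Step 1 we have $i\le j-L+1$. In particular $i+c\le j$, and $c$ is even, so the maximality of (\ref{eq-pot}) gives $N(i+c,\tau+2)\le4NR^{-2d-2}$. The set $Y(i+c,\tau+2)$ is covered by that many balls of radius $5R^{i+c+1}$. Let $Y^+$ be the set of points within distance $2R^i$ of $Y(i+c,\tau+2)$. Then
\begin{equation}\label{eq-few}
\begin{gathered}
Y^+\text{ meets at most }NR^{-2d-1}\text{ cells}\\
\text{of any grid of side at least }R^{i+c+2}.
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{At least $N/4$ points of $W$ are crowded.}

Suppose not. We construct a good triple of smaller level.

First we show that $\mu(B_y)\ge1$ for every uncrowded $y$. Take a path in $G[F]$ that starts at an object containing $y$ and stops at the first object that has a point at distance at least $R^{i-1}$ from $y$. All its objects meet $B(y,R^{i-1})$. They therefore have level less than $i-2-L$ and lie in $B_y$. By Lemma~\ref{lem-heavy}(c), one of them is heavy and has level at least $i-3n-5\ge j_0-K$.

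It follows that $3N/4\le M<R^{n+1}$, so (\ref{eq-large}) excludes $i=j-10(n+2)$. By Step 1, at least $N/4$ points are both obstructed and uncrowded. For each of them, take $y'$ and $k$ as in the definition of an obstructed point, and choose $g\in[e]$ with
\begin{equation}\label{eq-deep}
\gamma_{k,g}(y')>R^{1/8}/(2e).
\end{equation}
The pair $(k,g)$ is the same for a set $W'$ of at least $N/(8e)$ of these points. For $y\in W'$, let $x_y$ be the $(k,g)$-owner of $y'$. Its anchor is within $3R^i$ of $y$, so the objects $x_y$ are distinct.

Let $X$ be the set of objects $x\in S$ such that $x$ is the $(k,g)$-owner of a point of $U$, and $\hat x$ is $(\pi,i+c,\tau+1)$-admissible with $\pi$-key $\kappa$. By Observation~\ref{obs-move}, every $x_y$ belongs to $X$. If $x\in X$ owns $u\in U$, then $\dist(u,\hat x)\le2R^i$. The same observation then gives $u\in Y(i+c,\tau+2)$, and so $\hat x\in Y^+$.

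Since $k+D_1\ge i+c+2$, by (\ref{eq-few}) the set $X$ occupies at most $N/R$ different $D_1$-blocks. Its anchors are pairwise within distance $R^{j_0+2}\le R^{k+2K}$. Let $m$ be the power of two with $N/2<m\le N$. By Lemma~\ref{lem-fp}(b), at most $\Lambda N/R\le N/(16e)$ members of $X$ share their value of $\psi_{D_1,m}$ with another member.

Thus, for at least $N/(16e)$ points $y\in W'$, the value of $x_y$ is unique in $X$. Fix one of these points with $\mu(B_y)\le16e\,\mu(B_0)/N$, and put
\[
\pi'=(\pi;\,i+c,\,\tau+1,\,k,\,g,\,m),\qquad w'=\frac{wN}{16e}.
\]
Then $w'\le w'\mu(B_y)\le M$. By (\ref{eq-large}), we have $N\ge R^{(L-1)/10}$. The choice of $L$ therefore gives
\begin{equation}\label{eq-budget}
mR^{2d(D_1+1)}\le\Bigl(\frac N{16e}\Bigr)^{1+1/(10e)},\qquad
R^{j-k}\le N^{10}R^2\le\Bigl(\frac N{16e}\Bigr)^{20}.
\end{equation}
Hence $\size(\pi')\le(w')^{1+1/(10e)}\le p^{1+1/(8e)}$. As $k\ge j_0-K$, we conclude that $\pi'$ is a plan.

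Follow a curve in $U$ of diameter at least $2R^{k+1}$ starting at $y'$. The function $\gamma_{k,g}$ vanishes somewhere on it. By (\ref{eq-nu}) and (\ref{eq-deep}), there is a first point $y_1$ on the curve with $\gamma_{k,g}(y_1)=3\Lambda\nu(\pi')$. Its owner is still $x_y$. So $y_1$ is $(\pi',k,0)$-admissible and has the $\pi'$-key $(\kappa,\psi_{D_1,m}(x_y))$.

Any point of $U$ with this key has its owner in $X$, and by uniqueness this owner is $x_y$. Such a point is within $2R^{k+1}$ of $y_1$, which proves (G1) for $(\pi',y_1,w')$. Next, $\dist(y,y_1)\le3R^i$, so $B(y_1,R^{k+2})\subseteq B_y$. This gives (G2), because $y$ is uncrowded and $k\ge i-2$. Together with $w'\le w'\mu(B_y)\le M$ and (\ref{eq-budget}), it also gives (G3). Since $k<j$, this contradicts the choice of our triple and proves Step 2.

\medskip\noindent\textbf{Step 3.} \emph{Some color appears exactly once on $F$.}

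For each crowded $y$, choose $v\in F$ that meets $B_y$ and has level $\ell\ge i-2-L$. By (G2), $\ell<j-L$. Moreover $\ell\le i+1$, since otherwise $\varphi_v(y)\ge R^{1/8}-1$, contrary to (A3). An object of level at most $i+1$ meets at most $R^d$ of the balls $B_y$. So for some level $\ell$, the set $X_0$ of chosen objects of that level satisfies
\[
|X_0|\ge\frac N{4(L+4)R^d}\ge NR^{-d-1}.
\]
The anchor of each $v\in X_0$ is within $2R^{i+2}$ of a point of $W$. By Observation~\ref{obs-move}, it lies in $Y(i+3,\tau+1)$.

We claim that every $v\in X_0$ carries $\pi$. We have $\ell<j\le j_0\le\ell+K$, which settles the case of trivial $\pi$. Otherwise, let $o=L$ if $\ell+L\ge i+3$, and $o=L+5$ if not. In both cases $i+3\le\ell+o\le j$. By (A1) and (A2), $j$ is the least $k\ge\ell+o$ with $k\equiv j\pmod2$ and $\gamma_{k,f}(\hat v)>\Lambda$. By (A1), the plan selected there is $\pi$.

Let $X_1\supseteq X_0$ consist of all objects of $F$ whose color appears on $X_0$. By Lemma~\ref{lem-sigma}, they all have level $\ell$. Their colors then show that they carry $\pi$, and that their anchors have $\pi$-key $\kappa$ and are $(\pi,i+3,\tau+1)$-admissible. In particular, these anchors lie in $Y^+$. Since $\ell+D_2\ge i+c+2$, by (\ref{eq-few}) the number $q$ of $D_2$-blocks occupied by $X_1$ satisfies
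\[
q\le NR^{-2d-1}\le|X_1|/R.
\]
At most $2\Lambda q\le|X_1|/2$ members of $X_1$ are not heavy. Lemma~\ref{lem-heavy}(a) thus gives $|X_1|\le4p$, and so $q\le p$. By Lemma~\ref{lem-fp}(b), at most $\Lambda q<|X_1|$ members of $X_1$ share their value of $\psi$ with another member. Hence some member has a color that is unique in $X_1$. As $X_1$ is a union of color classes of $F$, this color is unique in $F$.
\end{proof}

\section{Lower bounds}

We recall a construction from~\cite{DPUY}. Let $H$ be a graph with ordered vertices $v_1\prec\dots\prec v_N$, and let $T$ be the complete rooted $m$-ary tree of depth $N-1$. Regard the nodes at depth $i-1$ as copies of $v_i$. The graph $\cA(H,m)$ has vertex set $V(T)$. A copy of $v_i$ is adjacent to a copy of $v_j$ if $v_iv_j\in E(H)$ and one of the two copies is an ancestor of the other. A spanning tree of $H$ rooted at $v_N$ is \emph{decreasing} if every other vertex precedes its parent.

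\begin{lemma}\label{lem-lb}
If $H$ has a decreasing spanning tree of depth at most $k$, where $k\ge1$, and $m>N^N$, then $\chi_{2k}(\cA(H,m))\ge N$.
\end{lemma}
\begin{proof}
Consider a coloring with fewer than $N$ colors. Every node of $T$ is the root of a complete binary subtree that reaches the leaves of $T$ and in which the color depends only on the depth. This follows by induction from the leaves, since two of the $m$ children give the same sequence of colors. Let $T'$ be such a subtree at the root of $T$. For some $i<j$, the copies of $v_i$ and $v_j$ in $T'$ have the same color.

Let $P$ be the path from $v_i$ to $v_j$ in the decreasing spanning tree. It has at most $2k+1$ vertices, and $v_i$ is the first of them in the order. Fix a copy $x$ of $v_i$ in $T'$. Let $F$ consist of $x$ and those of its descendants in $T'$ that are copies of vertices of $P$. Each branch from $x$ to a leaf contains a copy of $P$, so $F$ is connected. It has at most $2k$ colors. Every vertex of $P$ other than $v_i$ has at least two copies in $F$, and $x$ shares its color with the copies of $v_j$. So the coloring is not $2k$-centered.
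\end{proof}

Define ordered trees $H_{k,s}$ as follows. If $k=0$ or $s=0$, take a single vertex. Otherwise take $H_{k-1,s}$ followed by $H_{k,s-1}$, and join their last vertices. Then $H_{k,s}$ has $\binom{k+s}{k}$ vertices and is itself a decreasing tree of depth at most $k$. The same recursion underlies the lower bounds in~\cite{GKRSS,DFMS,DPUY}.

\begin{lemma}\label{lem-discs}
For all $k,s\ge0$ and $m\ge1$, the graph $\cA(H_{k,s},m)$ is a spanning subgraph of the intersection graph of an $(s+1)$-thin family of discs in the plane.
\end{lemma}
\begin{proof}
We use induction on $k+s$, with the extra requirement that the discs touch the horizontal axis from above at distinct points. If $k=0$ or $s=0$, one disc suffices. Otherwise, the graph arises from $\cA(H_{k-1,s},m)$ by adding, for each leaf $x$ of its underlying tree, $m$ disjoint copies of $\cA(H_{k,s-1},m)$ and some edges from $x$ to them.

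Start with the family for $H_{k-1,s}$. Let $z$ be the point where the disc $x$ touches the axis; it lies in no other disc. Place $m$ disjoint horizontal translates of the $s$-thin family for $H_{k,s-1}$, avoiding $z$, and shrink them by a homothety centered at $z$. For a small enough ratio, all their centers lie in $x$, and they avoid the other old discs and the discs added for other leaves. The resulting family is $(s+1)$-thin and has all the required intersections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lb}]
For (i), apply Lemmas~\ref{lem-lb} and~\ref{lem-discs} with $s=t-1$, and note that adding edges cannot decrease $\chi_{2k}$. Replacing the discs by balls in $\RR^d$ with the same centers and radii preserves both the graph and the thinness.

For (ii) and (iii), we use \cite[Lemmas 10, 12, 13 and Corollary 15]{DPUY}, combined as in the proof of Theorem 4 of that paper. For every $m$, they provide two ordered graphs $H$, each with a decreasing spanning tree of depth at most $k$. The first has $\binom{k+2^{d-2}-1}{k}$ vertices, and $\cA(H,m)$ is a touching graph of axis-aligned hypercubes in $\RR^d$. The second has $2^{k+1}-1$ vertices, and $\cA(H,m)$ is a touching graph of comparable boxes in $\RR^3$. The numbers of vertices do not depend on $m$, so Lemma~\ref{lem-lb} applies.
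\end{proof}

\section{Conclusions}

We have shown that low-density graphs have polynomial centered colorings, and we have determined the degree up to a constant factor for thin balls and for touching hypercubes. The exact degrees remain unknown, and our argument does not improve the bound for planar graphs. We end with three questions.
\begin{itemize}
\item The optimal degree for touching graphs of balls in $\RR^d$ is non-decreasing in $d$, so by Theorem~\ref{thm-main} it converges to a number between $2$ and $13$. What is this number?
\item Can the exponent $5e+3$ in Theorem~\ref{thm-gen} be replaced by $e+O(1)$?
\item Can a coloring as in Theorem~\ref{thm-main} be found in polynomial time when only the graph is given?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{DFMS} {\sc M.~D\k{e}bski, S.~Felsner, P.~Micek, and F.~Schr\"oder}, {\em Improved bounds for centered colorings}, Advances in Combinatorics (2021). arXiv:1907.04586.

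\bibitem{DJPPP} {\sc L.~Dubois, G.~Joret, G.~Perarnau, M.~Pilipczuk, and F.~Pitois}, {\em Two lower bounds for $p$-centered colorings}, Discrete Math. Theor. Comput. Sci., 22(4) (2020).

\bibitem{DMW} {\sc V.~Dujmovi\'c, P.~Morin, and D.~R. Wood}, {\em Graph product structure for non-minor-closed classes}, arXiv:1907.05168.

\bibitem{DMN} {\sc Z.~Dvo\v{r}\'ak, R.~McCarty, and S.~Norin}, {\em Sublinear separators in intersection graphs of convex shapes}, arXiv:2001.01552.

\bibitem{DPUY} {\sc Z.~Dvo\v{r}\'ak, J.~Pek\'arek, T.~Ueckerdt, and Y.~Yuditsky}, {\em Weak coloring numbers of intersection graphs}, in SoCG 2022, LIPIcs 224, pp.~39:1--39:15. Statements are numbered as in arXiv:2103.17094.

\bibitem{GKRSS} {\sc M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos}, {\em Coloring and covering nowhere dense graphs}, SIAM J. Discrete Math., 32 (2018), pp.~2467--2481.

\bibitem{HQ} {\sc S.~Har-Peled and K.~Quanrud}, {\em Approximation algorithms for polynomial-expansion and low-density graphs}, SIAM J. Comput., 46 (2017), pp.~1712--1744.

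\bibitem{HLMR} {\sc J.~Hodor, H.~La, P.~Micek, and C.~Rambaud}, {\em Centered colorings and weak coloring numbers in minor-closed graph classes}, arXiv:2603.13097.

\bibitem{Koebe} {\sc P.~Koebe}, {\em Kontaktprobleme der konformen Abbildung}, Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl., 88 (1936), pp.~141--164.

\bibitem{LS} {\sc U.~Lang and T.~Schlichenmaier}, {\em Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), pp.~3625--3655.

\bibitem{MSSU} {\sc L.~Merker, L.~Scherzer, S.~Schneider, and T.~Ueckerdt}, {\em Intersection graphs with and without product structure}, arXiv:2409.01732.

\bibitem{MU} {\sc P.~Micek and T.~Ueckerdt}, {\em Strong coloring numbers of grids}, arXiv:2610.21506.

\bibitem{NO} {\sc J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez}, {\em Sparsity: Graphs, Structures, and Algorithms}, Springer, 2012.

\bibitem{PS} {\sc M.~Pilipczuk and S.~Siebertz}, {\em Polynomial bounds for centered colorings on proper minor-closed graph classes}, arXiv:1807.03683.

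\bibitem{Zhu} {\sc X.~Zhu}, {\em Colouring graphs with bounded generalized colouring number}, Discrete Math., 309 (2009), pp.~5562--5568.

\end{thebibliography}
\end{document}
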